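\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{disclosure}{AI disclosure statement}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Capa}{\mathrm{Cap}_s(\{0\};Q_1)}

\title[A short proof of the inradius bound]{A short proof of the inradius bound\\ for the clamped plate and its fractional extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchi, Bozzola and Brasco proved that, in dimensions $N=2$ and $N=3$, the inradius of an open set bounds from below the spectrum of the Dirichlet biLaplacian and of $(-\Delta)^s$ for $N/2<s<2$. Their constant has the optimal order in $s$. We give a short, self-contained proof of both results, including the dependence on $s$. It rests on one Fourier identity and one test function. The same tools give a brief proof of optimality.
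\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Scope of the paper}
Let $\Omega\subseteq\R^N$ be a nonempty open set. Its {\it inradius} $r_\Omega$ is the supremum of the radii of the balls contained in $\Omega$. We compare it with the bottom of the spectrum of the {\it clamped plate},
\[
\Lambda(\Omega):=\inf_{u\in C^\infty_0(\Omega)}\Big\{\|\Delta u\|^2_{L^2(\R^N)}\,:\,\|u\|_{L^2(\R^N)}=1\Big\},
\]
and with its fractional counterpart
\[
\Lambda^s(\Omega):=\inf_{u\in C^\infty_0(\Omega)}\Big\{[\nabla u]^2_{s-1}\,:\,\|u\|_{L^2(\R^N)}=1\Big\},\qquad 1<s<2.
\]
Test functions are extended by zero outside $\Omega$, and
\[
[f]^2_{\sigma}:=\iint_{\R^N\times\R^N}\frac{|f(x)-f(y)|^2}{|x-y|^{N+2\sigma}}\,dx\,dy,\qquad 0<\sigma<1,
\]
defines the Gagliardo--Slobodecki\u{\i} seminorm. Lower bounds on both quantities in terms of $r_\Omega$ alone were recently obtained in \cite{BBB}. The purpose of this note is to simplify their proof.

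\subsection{One step back}
For the Laplacian in dimension $N\ge2$, an inradius bound requires some hypothesis on the set. The model result, due to Makai \cite{Ma} and Hayman \cite{Ha}, concerns simply connected planar sets; see \cite{BiaBra} for orders $1/2<s<1$. Lieb \cite{Li} treated arbitrary sets by using a measure-theoretic version of the inradius. Frank, Laptev and Suragan \cite{FLS} did the same for polyharmonic operators.

For $s>N/2$ no hypothesis is needed, because even isolated zeros constrain a function. If one disregards the dependence on $s$, inequalities expressing this fact are familiar in two other fields:
\begin{itemize}
\item in approximation theory, as bounds for functions with {\it scattered zeros}, see \cite{Du,MP,NWW};
\item in harmonic analysis, as {\it sampling inequalities}, see \cite{St} and especially the work of Jaming and Malinnikova \cite{JM} on critical Besov spaces.
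\end{itemize}
The delicate part of \cite{BBB} is the size of the constant. This is expressed through the capacity of a point in the cube $Q_1=(-1,1)^N$, namely
\[
\Capa:=\inf_{\varphi\in C^\infty_0(Q_1)}\Big\{[\nabla\varphi]^2_{s-1}\,:\,\varphi\equiv1\ \text{near}\ 0\Big\}.
\]

\subsection{Main results}
We prove the following two statements, which are \cite[Theorems 1.3 and 1.4]{BBB}.

\begin{theorem}\label{thm:local}
For $N\in\{2,3\}$ there is $\mathcal C_1=\mathcal C_1(N)>0$ such that every open set $\Omega\subseteq\R^N$ of finite inradius satisfies
\[
\Lambda(\Omega)\ge\frac{1}{\mathcal C_1\,r_\Omega^{4}}.
\]
\end{theorem}

\begin{theorem}\label{thm:frac}
For $N\in\{2,3\}$ there is $\mathcal C_2=\mathcal C_2(N)>0$ such that, for all $N/2<s<2$, every open set $\Omega\subseteq\R^N$ of finite inradius satisfies
\[
\Lambda^s(\Omega)\ge\frac{\Capa}{\mathcal C_2\,r_\Omega^{2s}}.
\]
\end{theorem}

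The formulation in \cite{BBB} asks that $\mathcal C_2$ stay between two positive constants as $s\searrow N/2$ and as $s\nearrow2$. This holds here, since $\mathcal C_2$ does not depend on $s$.

\subsection{Some comments on the proofs}
The argument of \cite{BBB} follows Maz'ya \cite{Maz}: it tiles the space with cubes and applies a capacitary Poincar\'e inequality in each one. To retain the correct order in $s$, it needs a refined Maz'ya--Poincar\'e inequality with asymmetric seminorms. This in turn relies on a fractional Poincar\'e--Wirtinger inequality, a $K$-functional estimate and an extension operator.

We use none of these tools, and we localize in frequency instead. Let $P_\xi u$ be the part of $u$ with frequencies in the ball $B_\rho(\xi)$. Whenever $u(x+h)=0$, we have the exact formula
\[
u(x)=\frac1{|B_\rho|}\int_{\R^N}\big(1-e^{\ii\langle h,\xi\rangle}\big)\,P_\xi u(x)\,d\xi .
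\]
We can always find such an $h$ with $|h|\le r_\Omega$. The small values of $\xi$ then give a term which can be absorbed, uniformly in $s$. The large values are handled by the Cauchy--Schwarz inequality, and the resulting lower bound carries the factor $2s-N$. A test function shows that the capacity carries the same factor. The normalizing constant of the seminorm cancels, so its behavior at the endpoints never has to be studied.

The ingredients have the following precedents. Identity \eqref{eq:identity} below is a form of the inversion formula for the short-time Fourier transform \cite[Chapter 3]{Gr}. Averaging over the translates of a window is the idea behind \cite{Li}, and windows with small spectrum are a standard device in sampling theory, see \cite{OU}. The frequency splitting that produces $1/(2s-N)$ also occurs in the Morrey inequality of \cite[Proposition 5.1]{BBB}. Our test function is a smooth dyadic version of the classical logarithmic cut-off. Finally, Proposition \ref{prop:poincare} is a close relative of the sampling inequalities quoted above. Our contribution is its direct proof, together with the observation that it reduces Theorem \ref{thm:frac} to an elementary capacity estimate.

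\subsection{Plan of the paper}
Section \ref{sec:2} fixes the notation. Sections \ref{sec:3} and \ref{sec:4} contain the Poincar\'e inequality and the capacity estimate, which are combined in Section \ref{sec:5}. Section \ref{sec:6} concerns optimality and is not needed for the main results.

\begin{disclosure}
This note was written by an AI system.
\end{disclosure}

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $Q_r(x)=x+(-r,r)^N$. The center is dropped when it is the origin. The symbol $\|\cdot\|$ always denotes the norm of $L^2(\R^N)$.

\subsection{The Fourier transform}
For $u\in C^\infty_0(\R^N)$ and $s>0$ we put
\[
\widehat u(\xi):=\frac1{(2\pi)^{N/2}}\int_{\R^N}u(x)\,e^{-\ii\langle x,\xi\rangle}\,dx,
\qquad
\E_s(u):=\int_{\R^N}|\xi|^{2s}\,|\widehat u(\xi)|^2\,d\xi .
\]
Plancherel's theorem gives $\E_2(u)=\|\Delta u\|^2$. For $1<s<2$, it also gives the standard identity
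\begin{equation}\label{eq:kappa}
[\nabla u]^2_{s-1}=\int_{\R^N}\left(\int_{\R^N}\frac{|e^{\ii\langle h,\xi\rangle}-1|^2}{|h|^{N+2(s-1)}}\,dh\right)|\xi|^2\,|\widehat u(\xi)|^2\,d\xi=\kappa_{N,s}\,\E_s(u).
\end{equation}
Indeed, by rotation and scaling, the inner integral equals $\kappa_{N,s}\,|\xi|^{2(s-1)}$ for a constant $0<\kappa_{N,s}<+\infty$. Since $|\xi|^{2s}\le|\xi|^2+|\xi|^4$, it follows that
\begin{equation}\label{eq:rough}
[\nabla u]^2_{s-1}\le\kappa_{N,s}\,\big(\|\nabla u\|^2+\|\Delta u\|^2\big).
\end{equation}

\section{A Poincar\'e inequality}\label{sec:3}

\begin{proposition}\label{prop:poincare}
Let $N\ge1$, $s>N/2$ and $r>0$. If $u\in C^\infty_0(\R^N)$ has a zero in every closed ball of radius $r$, then
\begin{equation}\label{eq:poincare}
(2s-N)\,\|u\|^2\le K_{N,s}\,r^{2s}\,\E_s(u),\qquad\text{where } K_{N,s}:=N\,2^{N+4}\,4^{(N+2)s}.
\end{equation}
\end{proposition}

\begin{proof}
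Let $\rho>0$, to be chosen at the end. For $x,\xi\in\R^N$ define
\[
P_\xi u(x):=\frac1{(2\pi)^{N/2}}\int_{B_\rho(\xi)}\widehat u(\eta)\,e^{\ii\langle x,\eta\rangle}\,d\eta,
\qquad\text{so that}\qquad
\|P_\xi u\|^2=\int_{B_\rho(\xi)}|\widehat u(\eta)|^2\,d\eta\le\|u\|^2 .
\]

\medskip\noindent
{\bf 1. A pointwise bound.} Since $\widehat u\in L^1(\R^N)$, we may use Fubini's theorem. With the substitution $\xi=\eta+\zeta$ and the inversion formula, it yields
\begin{equation}\label{eq:identity}
\int_{\R^N}e^{\ii\langle h,\xi\rangle}\,P_\xi u(x)\,d\xi=u(x+h)\int_{B_\rho}e^{\ii\langle h,\zeta\rangle}\,d\zeta,\qquad\text{for all } x,h\in\R^N.
\end{equation}
Given $x$, pick $h$ with $|h|\le r$ and $u(x+h)=0$. Subtracting \eqref{eq:identity} for this $h$ from \eqref{eq:identity} for $h=0$, we find
\[
|B_\rho|\,u(x)=\int_{\R^N}\big(1-e^{\ii\langle h,\xi\rangle}\big)\,P_\xi u(x)\,d\xi .
\]
As $|1-e^{\ii\langle h,\xi\rangle}|\le\min\{r\,|\xi|,\,2\}$, this implies
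\[
|B_\rho|\,|u(x)|\le 2\,\rho\,r\int_{\{|\xi|<2\rho\}}|P_\xi u(x)|\,d\xi+2\int_{\{|\xi|\ge2\rho\}}|P_\xi u(x)|\,d\xi .
\]
The vector $h$ has disappeared, and the estimate holds for every $x$. We take the $L^2$ norm in $x$. By Minkowski's integral inequality and the bound $\|P_\xi u\|\le\|u\|$, we obtain
\begin{equation}\label{eq:split}
\|u\|\le2^{N+1}\rho\,r\,\|u\|+\frac{2}{|B_\rho|}\int_{\{|\xi|\ge2\rho\}}\|P_\xi u\|\,d\xi .
\end{equation}

\medskip\noindent
{\bf 2. The high frequencies.} If $|\xi|\ge2\rho$ and $|\xi-\eta|<\rho$, then $|\xi|\le2\,|\eta|$. Hence, by Tonelli's theorem,
\[
\int_{\{|\xi|\ge2\rho\}}|\xi|^{2s}\,\|P_\xi u\|^2\,d\xi
\le\int_{\R^N}\int_{B_\rho(\xi)}(2\,|\eta|)^{2s}\,|\widehat u(\eta)|^2\,d\eta\,d\xi
=4^s\,|B_\rho|\,\E_s(u).
\]
On the other hand, polar coordinates give
\[
\int_{\{|\xi|\ge2\rho\}}\frac{d\xi}{|\xi|^{2s}}=\frac{N\,2^N\,|B_\rho|}{(2s-N)\,4^s\,\rho^{2s}} .
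\]
Applying the Cauchy--Schwarz inequality to the integral in \eqref{eq:split}, we arrive at
\[
\|u\|\le2^{N+1}\rho\,r\,\|u\|+\frac{2}{\rho^{s}}\left(\frac{N\,2^N}{2s-N}\,\E_s(u)\right)^{1/2}.
\]
For $\rho=1/(2^{N+2}\,r)$, the first term on the right equals $\|u\|/2$. Moving it to the left and squaring gives \eqref{eq:poincare}.
\end{proof}

\section{Capacities}\label{sec:4}

Suppose that $f_1,\dots,f_n$ are smooth vector fields and that the sets $\{f_k\ne0\}$ are pairwise disjoint. For any two points $x,y$, at most two of the differences $f_k(x)-f_k(y)$ are nonzero. Therefore
\begin{equation}\label{eq:disjoint}
[f_1+\dots+f_n]^2_\sigma\le2\sum_{k=1}^n[f_k]^2_\sigma,\qquad 0<\sigma<1.
\end{equation}
An inequality of this kind is derived from submodularity in \cite[Section 8]{BBB}.

\begin{lemma}\label{lm:cap}
For every $N\ge2$ there is $M_N>0$ such that, for all $1<s<2$,
\[
\Capa\le M_N\,\kappa_{N,s}\,\max\{2s-N,\,0\}.
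\]
\end{lemma}

\begin{proof}
Fix $\phi\in C^\infty_0(B_1)$ with $\phi\equiv1$ on $B_{1/2}$. For an integer $n\ge1$, set
\[
\varphi:=\frac1n\sum_{k=0}^{n-1}\phi_k,\qquad\text{where }\phi_k(x):=\phi(2^k x).
\]
Then $\varphi\in C^\infty_0(Q_1)$ and $\varphi\equiv1$ on $B_{2^{-n}}$. The gradient of $\phi_k$ vanishes outside the annulus $\{2^{-k-1}<|x|<2^{-k}\}$, and these annuli are pairwise disjoint. By \eqref{eq:disjoint} and scaling,
\[
\Capa\le\frac2{n^2}\sum_{k=0}^{n-1}[\nabla\phi_k]^2_{s-1}=\frac{2}{n^2}\,[\nabla\phi]^2_{s-1}\sum_{k=0}^{n-1}2^{k(2s-N)} .
\]
If $2s\le N$, the last sum is at most $n$, and letting $n\to\infty$ shows that the capacity is zero.

If $2s>N$, choose $n$ so that $n-1<1/(2s-N)\le n$. Each term of the last sum is then at most $2$, whence
\[
\Capa\le\frac4n\,[\nabla\phi]^2_{s-1}\le4\,(2s-N)\,[\nabla\phi]^2_{s-1}.
\]
By \eqref{eq:rough}, we can take $M_N=4\,\big(\|\nabla\phi\|^2+\|\Delta\phi\|^2\big)$.
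\end{proof}

\section{Proof of the main results}\label{sec:5}

Let $r_\Omega<+\infty$. The closed set $\R^N\setminus\Omega$ is nonempty, and every point lies at distance at most $r_\Omega$ from it. Thus it meets every closed ball of radius $r_\Omega$. Consequently, Proposition \ref{prop:poincare} applies with $r=r_\Omega$ to all $u\in C^\infty_0(\Omega)$.

\subsection{Proof of Theorem \ref{thm:local}}
Take $s=2$ in \eqref{eq:poincare}, which is allowed since $N\le3$. As $\E_2(u)=\|\Delta u\|^2$, the claim follows with $\mathcal C_1=K_{N,2}/(4-N)$.\qed

\subsection{Proof of Theorem \ref{thm:frac}}
We use \eqref{eq:kappa} and \eqref{eq:poincare}, noting that $K_{N,s}\le K_{N,2}$, and then Lemma \ref{lm:cap}. This gives
\begin{equation}\label{eq:chain}
r_\Omega^{2s}\,\Lambda^s(\Omega)\ge\frac{\kappa_{N,s}\,(2s-N)}{K_{N,2}}\ge\frac{\Capa}{M_N\,K_{N,2}} .
\end{equation}
The claim follows with $\mathcal C_2=M_N\,K_{N,2}$.\qed

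\begin{remark}
Proposition \ref{prop:poincare} holds in every dimension and for every $s>N/2$. In particular, it also gives an inradius bound for the Dirichlet polyharmonic operator $(-\Delta)^m$ whenever $2m>N$.
\end{remark}

\section{Asymptotic optimality}\label{sec:6}

As in \cite[Theorem 8.1]{BBB}, we remove a lattice from the space and place a funnel at each of its points. With a cut-off that is constant around the funnels, no product has to be estimated, and all values of $s$ can be treated at once.

\begin{proposition}\label{prop:opt}
Let $N\ge2$ and $1<s<2$. The set $\Omega_0=\R^N\setminus4\,\Z^N$, whose inradius is $2\sqrt N$, satisfies
\[
\Lambda^s(\Omega_0)\le\Capa .
\]
\end{proposition}

\begin{proof}
Let $\varphi\in C^\infty_0(Q_1)$ be equal to $1$ near the origin. For $n\ge1$, choose $\chi_n\in C^\infty_0(Q_{4n+3})$ equal to $1$ on $Q_{4n+2}$, with $\nabla\chi_n$ and $\Delta\chi_n$ bounded independently of $n$. Put $I_n=\Z^N\cap[-n,n]^N$ and
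\[
u_n(x):=\chi_n(x)-\sum_{k\in I_n}\varphi(x-4k).
\]
This function has compact support and vanishes near every point of $4\,\Z^N$, so $u_n\in C^\infty_0(\Omega_0)$. For $k\in I_n$, it equals $1$ on the disjoint sets $Q_2(4k)\setminus Q_1(4k)$, each of measure $4^N-2^N\ge2$. Hence $\|u_n\|^2\ge2\,(2n+1)^N$.

The derivatives of $\chi_n$ vanish outside $Q_{4n+3}\setminus Q_{4n+2}$, so \eqref{eq:rough} gives $[\nabla\chi_n]^2_{s-1}=O(n^{N-1})$ for fixed $s$. By the triangle inequality and \eqref{eq:disjoint},
\[
\sqrt{\Lambda^s(\Omega_0)}\le\frac{[\nabla u_n]_{s-1}}{\|u_n\|}
\le\frac{[\nabla\chi_n]_{s-1}+\sqrt{2\,(2n+1)^N}\,[\nabla\varphi]_{s-1}}{\sqrt{2\,(2n+1)^N}}
=[\nabla\varphi]_{s-1}+O(n^{-1/2}).
\]
It remains to let $n\to\infty$ and to take the infimum over $\varphi$.
\end{proof}

\begin{remark}
For $N\in\{2,3\}$ and $N/2<s<2$, Proposition \ref{prop:opt} and \eqref{eq:chain} show that the three quantities
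\[
\inf_{\Omega\,:\,r_\Omega<+\infty}r_\Omega^{2s}\,\Lambda^s(\Omega),\qquad\Capa,\qquad\kappa_{N,s}\,(2s-N)
\]
are comparable, with constants depending only on $N$. Theorem \ref{thm:frac} therefore has the right order in $s$ on the whole interval. For $N=3$ and $1<s\le3/2$, Proposition \ref{prop:opt} and Lemma \ref{lm:cap} give $\Lambda^s(\Omega_0)=0$, so no inradius bound is possible in that range.
\end{remark}

\end{document}
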